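\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tti}{\tilde{t}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\tn}{\tilde{\nu}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\tal}{\tilde{\alpha}}
\newcommand{\tbe}{\tilde{\beta}}
\newcommand{\tGa}{\tilde{\Gamma}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\II}{\mathrm{II}}
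\newcommand{\III}{\mathrm{III}'(D_7)}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Transformations on Stokes segments without matching]
{A direct construction of WKB theoretic transformations for
Painlev\'e transcendents on degenerate Stokes segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaki proved that a 2-parameter formal solution of a Painlev\'e equation
with a large parameter can be transformed into a solution of $(P_{\II})$ on
a $P$-Stokes segment joining two simple $P$-turning points, and into a
solution of $(P_{\III})$ on a $P$-Stokes segment of loop-type. We give one
short proof of both theorems. The transformation is obtained by a single
recursion on a whole neighborhood of the Stokes segments of the associated
Schr\"odinger equation. No local normal form and no matching is needed, and
neither is the genericity condition on the two parameters.
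\end{abstract}

\maketitle

\section{Introduction}

The Painlev\'e equations $(P_J)$ with a large parameter $\eta$ have formal
solutions depending on two parameters. Solutions of different equations are
related by formal changes of variables, called \emph{WKB theoretic
transformations}. The theory is due to Aoki, Kawai and Takei, who
\begin{itemize}
\item defined the $P$-turning points and $P$-Stokes curves of $(P_J)$
\cite{KT96},
\item constructed the 2-parameter solutions \cite{AKT96},
\item reduced these solutions to those of $(P_{\mathrm I})$ on a $P$-Stokes
curve issuing from a simple $P$-turning point \cite{KT98}.
\end{itemize}
The last result corresponds to the reduction of a linear equation to the Airy
equation \cite{AKT91}. When a Stokes curve of a linear equation joins two
turning points, the model is the Weber equation \cite{AKT09}. When it forms a
loop, the model is of Bessel type (Takahashi; see \cite[\S1]{I}). Iwaki
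\cite{I} showed that the non-linear counterparts of these two models are
\begin{align*}
(P_{\II}):&\quad \frac{d^2\lambda}{dt^2}=\eta^2(2\lambda^3+t\lambda+c),\\
(P_{\III}):&\quad \frac{d^2\lambda}{dt^2}
=\frac1\lambda\Bigl(\frac{d\lambda}{dt}\Bigr)^2-\frac1t\frac{d\lambda}{dt}
+\eta^2\Bigl(-\frac{2\lambda^2}{t^2}+\frac ct-\frac1\lambda\Bigr).
\end{align*}

\begin{thm}[Iwaki; see Theorem \ref{thm:main} for the precise form]
Let $\tti_*$ lie on a $P$-Stokes segment of $(P_J)$, under the geometric
conditions of Assumption \ref{ass}. Put $M=\II$ if the segment joins two
different simple $P$-turning points, and $M=\III$ if it is a loop. For every
2-parameter solution $\tl_J$ of $(P_J)$ there are formal series
$x(\tx,\tti,\eta)$, $t(\tti,\eta)$ and a 2-parameter solution $\lambda_M$ of
$(P_M)$, for a suitable number $c$, such that near $\tti_*$
\[
x\bigl(\tl_J(\tti,\eta;\tal,\tbe),\tti,\eta\bigr)
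=\lambda_M\bigl(t(\tti,\eta),\eta;\alpha,\beta\bigr).
\]
The same series transform the associated Schr\"odinger equation $(SL_J)$ into
$(SL_M)$.
\end{thm}

The proof in \cite{I}, which is the only one we know of, is assembled from
local transformations. Near the double turning point it uses the reduction of
both isomonodromy systems to a canonical system, a main result of
\cite{AKT96,KT98}. Near each simple turning point it uses a transformation of
Airy type. One induction adjusts infinitely many free constants so that two of
these transformations agree, and a second induction shows that the remaining
one agrees with them. The loop requires a further section.

Our proof uses none of these local transformations. We regard $t$, $c$ and the
value $K$ of the Hamiltonian in $(SL_M)$ as three \emph{independent unknowns},
and we do not assume that $(SL_M)$ comes from a solution of $(P_M)$. On a
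neighborhood of the Stokes segments, the linearized transformation equation
has exactly three obstructions, and the three unknowns remove them in exactly
one way. This is the elementary Lemma \ref{lem:key}. Its existence part gives
the transformation to all orders. Its uniqueness part, applied to the time
derivative, shows that the transformed solution satisfies $(P_M)$.

From the theory of Painlev\'e equations we take only the definition of the
2-parameter solutions and the classical compatibility condition
\eqref{eq:lax}. The condition $\tal_0\tbe_0\neq0$ of \cite{I} is not used.
We also prove the facts we need on the Stokes geometry of the two models,
which in \cite{I} are shown by figures.

Several ingredients have earlier sources. Fixing a parameter of a model
equation by a solvability condition at each order is the method of
\cite{AKT91,AKT09} for the Weber equation. It is an instance of the use of
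versal deformations in semiclassical analysis \cite{CdV}. Formulas of the type
\eqref{eq:lambda-nu} occur in \cite{AKT96}, and \S\ref{sec:top} adapts
\cite[\S2]{KT96}. The idea of using residues to see that $c$ needs no
correction is Iwaki's. The gluing of half-planes in \S\ref{sec:models} is a
standard construction for quadratic differentials \cite{G,GW}.

Section \ref{sec:review} sets up the formal series and the isomonodromy
systems. Section \ref{sec:geometry} treats the Stokes geometry. The theorem is
stated and proved in Section \ref{sec:main}.

\section{Painlev\'e transcendents with a large parameter and their
isomonodromy systems}\label{sec:review}

\subsection{Formal series and 2-parameter solutions}\label{sec:series}

Put $\hbar=\eta^{-1}$. A prime denotes the derivative in the space variable.
With $g_J$, $C_J$, $Y_J$ as in Table \ref{table}, set
\[
K_J=\frac{1}{2C_J(\lambda,t)}
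\Bigl(\nu^2-\hbar\frac{g_J'(\lambda)}{g_J(\lambda)}\nu-Y_J(\lambda,t)\Bigr),
\qquad
F_J=\frac1{C_J}\Bigl(\frac{Y_J}{2C_J}\Bigr)'\Big|_{\hbar=0}.
\]
These are the Hamiltonians of \cite[\S2.1]{I}. Eliminating $\nu$ from
\[
(H_J):\quad \hbar\frac{d\lambda}{dt}=\frac{\p K_J}{\p\nu},\qquad
\hbar\frac{d\nu}{dt}=-\frac{\p K_J}{\p\lambda}
\]
gives $(P_J)$, in which $F_J(\lambda,t)$ is the coefficient of $\eta^2$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\[
\begin{array}{c|c|c|l}
J&g_J(x)&C_J(x,t)&Y_J(x,t)\\ \hline
\II&1&1&x^4+tx^2+2cx\\
\III&x&\frac{t}{2x^2}&
\frac{t^2}{4x^4}-\frac{ct}{2x^3}+\frac{c^2}{4x^2}-\frac1x\\
\mathrm{III}'(D_6)&x&\frac{t}{2x^2}&
\frac{t^2}{4x^4}-\frac{c_0t}{2x^3}-\frac{c_\infty}{2x}+\frac14\\
\mathrm{IV}&x&\frac1{4x}&
\frac{c_0^2-\hbar^2}{4x^2}-\frac{c_\infty}4+\frac{(x+2t)^2}{16}\\
\mathrm{V}&x(x-1)&\frac{t}{2x(x-1)^2}&
\frac{c_0^2-\hbar^2}{4x^2}+\frac{t^2}{4(x-1)^4}+\frac{c_1t}{(x-1)^3}
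+\frac{c_\infty^2-c_0^2-3\hbar^2}{4(x-1)^2}\\
\mathrm{VI}&x(x-1)&\frac{t(t-1)}{2x(x-1)(x-t)}&
\sum\limits_{b=0,1,t}\frac{c_b^2-\hbar^2}{4(x-b)^2}
+\frac{c_\infty^2-c_0^2-c_1^2-c_t^2-\hbar^2}{4x(x-1)}
\end{array}
\]
\caption{The data of $(H_J)$ and $(SL_J)$.}\label{table}
\end{table}

On a small disc $V$ fix a holomorphic root $\lambda_0(t)$ of $F_J$ with
$C_J(\lambda_0,t)\ne0,\infty$ and $F_J^{(1)}(t):=F_J'(\lambda_0,t)\ne0$. Let
$\alpha=\sum\alpha_n\hbar^n$ and $\beta=\sum\beta_n\hbar^n$ be series with
constant coefficients. The \emph{instanton terms} are the symbols
$e^{\ell\Phi_J}$, $\ell\in\mathbb Z$, where
\[
\Phi_J=\eta\phi_J(t)+\alpha_0\beta_0\log(\theta_J(t)\eta^2),\qquad
\phi_J(t)=\int^t\sqrt{F_J^{(1)}}\,dt .
\]
Here $\theta_J$ is a non-vanishing holomorphic function, independent of
$(\alpha,\beta)$, whose form will not matter. We put
\[
\xi_\pm=\eta^{-1/2}e^{\pm\Phi_J},\qquad
\cR=\mathcal O(V)[[\xi_+,\xi_-]],\qquad\text{so that}\quad\hbar=\xi_+\xi_- .
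\]
Write $[f]_j$ for the homogeneous part of degree $j$ of a series $f$, and call
$[f]_0$ its \emph{top term}. Let $N=\xi_+\p_{\xi_+}-\xi_-\p_{\xi_-}$, and let
$\p$ differentiate the coefficients in $t$. Then
\begin{equation}\label{eq:D}
\hbar\frac{d}{dt}=\sqrt{F_J^{(1)}}\,N
+\hbar\bigl(\p+\alpha_0\beta_0(\p\log\theta_J)N\bigr).
\end{equation}
In particular, if $f\equiv[f]_0 \pmod\hbar$, then $df/dt$ lies in $\cR$ and
has top term $\p[f]_0$.

The \emph{2-parameter solution} $(\lambda_J,\nu_J)(t,\eta;\alpha,\beta)$ of
\cite{AKT96} (see also \cite[\S1]{KT98}) is a solution of $(H_J)$ in $\cR^2$
with top term $(\lambda_0,0)$. Its parameters are defined as follows.
\begin{enumerate}
\item[(S1)] $[\lambda_J]_1=(\alpha_0\xi_++\beta_0\xi_-)
\bigl(C_J(\lambda_0,t)\sqrt{F_J^{(1)}}\bigr)^{-1/2}$.
\item[(S2)] For $n\ge1$, the coefficients of $\hbar^n\xi_+$ and $\hbar^n\xi_-$
in $\lambda_J$ solve a linear inhomogeneous differential system of rank two,
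whose constants of integration are $(\alpha_n,\beta_n)$. Thus
$(\alpha_n,\beta_n)$ does not affect the terms of lower degree, and it can be
chosen to give these two coefficients any values at a given point.
\end{enumerate}

We also use series whose coefficients depend on $x\in U$, and call them
\emph{regular} if the coefficients are holomorphic on $U\times V$. Series are
substituted into one another by Taylor's formula. If $f$ is regular and the
top term of $\lambda\in\cR$ takes values in $U$, then
$(f(x)-f(\lambda))/(x-\lambda)$ is regular. Hence $f/(x-\lambda)^k$ has a
Laurent expansion in $x-\lambda$, and it is regular if its polar part
vanishes. By expanding $1/(x-\lambda)$ we may also regard it as a series with
meromorphic coefficients. In all these operations, and in differentiation in
$x$, the terms of degree $\le j$ of the result depend only on the terms of
degree $\le j$ of the data.

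\subsection{The isomonodromy system and its residues}

The equation $(SL_J)$ is $\hbar^2\psi''=Q_J\psi$, and its deformation equation
is $\p_t\psi=A_J\psi'-\frac12A_J'\psi$, where
\begin{gather*}
Q_J=\cP_J+\hbar\Pi_J,\qquad \cP_J=Y_J(x,t)+2C_J(x,t)K_J,\\
\Pi_J=\frac{3\hbar}{4(x-\lambda)^2}-\frac{g_J(\lambda)\,\nu}{g_J(x)(x-\lambda)},
\qquad
A_J=\frac{g_J(x)}{2C_J(\lambda,t)g_J(\lambda)(x-\lambda)} .
\end{gather*}
(For $J=\mathrm V$ the last term of $Y_J$ appears with the opposite sign in
the table of potentials of the arXiv version of \cite{I}. We follow the
Hamiltonian given there.) The classical fact that $(H_J)$ makes the two
equations compatible \cite{O,KT96} is the identity of rational functions
\begin{equation}\label{eq:lax}
\cX_JQ_J=\cL_{Q_J}A_J ,
\end{equation}
where
\[
\cX_J=\p_t+\eta\Bigl(\frac{\p K_J}{\p\nu}\p_\lambda
-\frac{\p K_J}{\p\lambda}\p_\nu\Bigr),\qquad
\cL_Qv=2Qv'+Q'v-\frac{\hbar^2}2v''' .
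\]

A change of variable $x=x(\tx)$ acts on potentials by
\[
x^*Q=x'^2\,Q(x)-\frac{\hbar^2}2\{x;\tx\},\qquad
\{x;\tx\}=\frac{x'''}{x'}-\frac32\Bigl(\frac{x''}{x'}\Bigr)^2 .
\]
This action respects composition, and $\cL_Qv$ is the derivative of
$(\mathrm{id}+\epsilon v)^*Q$ at $\epsilon=0$. If a dot denotes the derivative
in a parameter, the chain rule therefore gives
\begin{equation}\label{eq:cov}
\cL_{x^*Q}\bigl(v(x)/x'\bigr)=x'^2(\cL_Qv)(x),\qquad
(x^*Q)^{\textstyle\cdot}=x'^2\dot Q(x)+\cL_{x^*Q}(\dot x/x').
\end{equation}

Now substitute a 2-parameter solution into $Q_J$. By Table \ref{table} and the
definition of $F_J$, the top term is
\[
Q_{J,0}=C_J(x,t)^2(x-\lambda_0)^2R_J(x,t),\qquad R_J(\lambda_0,t)=F_J^{(1)}(t),
\]
where $R_J$ is a polynomial in $x$ of degree at most $2$. We regard $R_J$ as
having two roots on $\mathbb P^1$, and we choose the square roots so that
$\sqrt{R_J(\lambda_0,t)}=\sqrt{F_J^{(1)}}$. The \emph{singular points} of
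$(SL_J)$ are $\infty$ and the poles of $C_J$. A singular point is a pole of
$Q_{J,0}\,dx^2$ of even order if it is not a root of $R_J$, and of odd order
if it is a simple root.

\begin{lem}\label{lem:energy}
$\cP_J\equiv Q_{J,0}\pmod\hbar$.
\end{lem}

\begin{proof}
Along a solution of $(H_J)$ we have $dK_J/dt=\p K_J/\p t\in\cR$. So
\eqref{eq:D} gives $NK_J\equiv0\pmod\hbar$. The monomials not divisible by
$\hbar$ are the $\xi_\pm^n$, and $N\xi_\pm^n=\pm n\xi_\pm^n$. Hence
$K_J\equiv[K_J]_0$.
\end{proof}

Let $Q$ be a series with top term $Q_0$. Away from the zeros and poles there
is a unique series $\sigma$ with top term $\sqrt{Q_0}$ such that
\begin{equation}\label{eq:sigma}
\sigma^2+\hbar^2\sigma^{1/2}(\sigma^{-1/2})''=Q .
\end{equation}
In the usual notation $\sigma=\hbar S_{\rm odd}$. Equation \eqref{eq:sigma}
says that $Q=(\int\sigma\,dx)^*1$, so the series attached to $x^*Q$ is
$x'\sigma(x)$. In the next lemma, which is a form of
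\cite[Proposition 3.6]{KT05}, $Q\,dx^2$ and $\sigma\,dx$ are written in the
coordinate $z=x-b$ at a point $b$, or $z=1/x$ if $b=\infty$.

\begin{lem}\label{lem:res}
Suppose that $z^{2m}Q$ is regular at $z=0$ with non-vanishing top term, where
$m\ge1$. Then $\sigma-\sqrt{Q+\hbar^2/(4z^2)}$ is regular at $z=0$. If $Q=Q_J$
and $b$ is a singular point which is not a root of $R_J$, then
$\sigma-\sqrt{Q_{J,0}}$ is regular at $z=0$.
\end{lem}

\begin{proof}
For $u=z^m\sigma$, equation \eqref{eq:sigma} reads
\[
u^2=z^{2m}Q-\hbar^2z^{2m-2}\Bigl(\frac{m(m-2)}4-\frac{mzu'}{2u}
+z^2u^{1/2}(u^{-1/2})''\Bigr).
\]
By induction on the degree, $u$ is regular. Both for $m=1$ and for $m\ge2$ it
follows that $u^2\equiv z^{2m}(Q+\hbar^2/(4z^2))\pmod{z^m}$. This is the first
claim.

For the second, Table \ref{table} shows that
$Q_J-Q_{J,0}+\hbar^2/(4(x-b)^2)=O(C_J)$ as $x\to b$, where $x-b$ is replaced
by $x$ if $b=\infty$. Moreover, the form
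$C_J\,dx/\sqrt{Q_{J,0}}=dx/((x-\lambda_0)\sqrt{R_J})$ is holomorphic at $b$.
So the two square roots have the same polar part.
\end{proof}

\section{Stokes geometries}\label{sec:geometry}

\subsection{$P$-Stokes curves and Stokes curves}

A \emph{$P$-turning point} is a point $r$, non-singular for $(P_J)$, at which
a continuation of $F_J^{(1)}$ vanishes. It is \emph{simple} if
$F_J''(\lambda_0(r),r)\ne0$, that is, if $\lambda_0(r)$ is a zero of
$Q_{J,0}$ of order exactly three. The curves
$\operatorname{Im}\int_r^t\sqrt{F_J^{(1)}}\,dt=0$ are the \emph{$P$-Stokes
curves}. A \emph{turning point} of $(SL_J)$ is a zero $a$ of $Q_{J,0}$, and
the curves $\operatorname{Im}\int_a^x\sqrt{Q_{J,0}}\,dx=0$ are the
\emph{Stokes curves}. A curve of either kind is a \emph{segment} if both of
its ends are turning points of that kind.

\begin{lem}[{cf.\ \cite[Proposition 2.1]{KT96}}]\label{lem:period}
Let $I(t)=\int_\gamma\sqrt{Q_{J,0}}\,dx$, where the arc $\gamma$ runs from a
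simple turning point to $\lambda_0(t)$ and moves continuously with $t$. Then
$2\,dI/dt=\sqrt{F_J^{(1)}}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:energy}, the top term of \eqref{eq:lax} is
$\p_t\sqrt{Q_{J,0}}=([A_J]_0\sqrt{Q_{J,0}})'$. The function in parentheses
vanishes at the simple turning point and equals $\frac12\sqrt{F_J^{(1)}}$ at
$\lambda_0$.
\end{proof}

\subsection{The two degenerate configurations and their models}
\label{sec:models}

Let $G=\gamma_1\cup\gamma_2$, where $\gamma_k$ is a Stokes segment of a
quadratic differential $q$, directed from a simple zero $a_k$ to a double zero
$\lambda_0$. We consider two configurations.
\begin{enumerate}
\item[(a)] $a_1\ne a_2$. We put $W=\mathbb P^1\setminus G$ and $M=\II$.
\item[(b)] $a_1=a_2$. The other two Stokes curves from $\lambda_0$ enter the
same component $W$ of $\mathbb P^1\setminus G$, and the third Stokes curve
from $a_1$ enters the other component. We put $M=\III$.
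\end{enumerate}
The \emph{periods} $I_k=\int_{\gamma_k}\sqrt q$ are taken with one branch of
$\sqrt q$ near $\lambda_0$.

Write $g=g_M$. With $K$ as a free parameter, the model potentials
$Y_M+2C_MK$ are
\begin{equation}\label{eq:family}
x^4+tx^2+2cx+2K,\qquad
-\frac1x+\frac{t^2/4-ctx/2+(c^2/4+tK)x^2}{x^4}\quad(t\neq0).
\end{equation}
Thus $(t,c,K)$ are local coordinates on an affine space whose directions are
the functions $p/g^4$, with $p$ a polynomial of degree at most $2$. If such a
potential has a double zero $\lambda_0$, then $F_M(\lambda_0,t)=0$ and the
potential is
\begin{equation}\label{eq:Q0M}
Q_{M,0}=\frac{(x-\lambda_0)^2\rho}{g^4},\qquad
\rho=(x-a_1)(x-a_2)\quad\text{or}\quad\rho=a_1-x .
\end{equation}

Put $(b_M,e)=(\infty,1)$ in case (a) and $(b_M,e)=(0,2)$ in case (b). The
square root of \eqref{eq:family} has residue $\pm c/e$ at $b_M$. Suppose that
$b_M$ is the only pole of $Q_{M,0}\,dx^2$ in $W$. Let $\omega$ be a rational
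multiple of $\sqrt\rho\,dx$ which is integrable on $G$ and holomorphic in
$W\setminus\{b_M\}$. Integration around the boundary of $W$ gives
\begin{equation}\label{eq:contour}
\int_{\gamma_1}\omega-\int_{\gamma_2}\omega=\pm\pi i\,e\Res_{b_M}\omega .
\end{equation}

\begin{prop}\label{prop:model}
Let $q$ have a configuration $\tG$ of type {\rm(a)} or {\rm(b)} whose periods
$\ell_1,\ell_2$ have opposite signs, and put $c=(\ell_1-\ell_2)/(\pi i)$.
\begin{enumerate}[\upshape(i)]
\item There are a point $t_*$, a branch of $\lambda_0$ at $t_*$, and a
conformal embedding $f$ of a neighborhood of $\tG$ which pulls
$Q_{M,0}(x,t_*)\,dx^2$ back to $q$. The domain $W$ of $G=f(\tG)$ contains no
turning point, and $b_M$ is its only pole.
\item The point $t_*$ lies on a $P$-Stokes segment of $(P_M)$ issuing from a
simple $P$-turning point $r_1$, and
$2I_1(t_*)=\int_{r_1}^{t_*}\sqrt{F_M^{(1)}}\,dt$ along this segment.
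\end{enumerate}
\end{prop}

\begin{proof}
(i) Cut a thin neighborhood of $\tG$ along $\tG$ and along the other Stokes
curves leaving its vertices. The function $\pm\int\sqrt q$ identifies each
piece with a collar of a real interval in the upper half-plane. Enlarge each
piece to the whole half-plane and glue again, prolonging the other Stokes
curves to infinite rays. In case (a) the new surface is a disc whose end
consists of six half-planes. In case (b) it is an annulus, with two
half-planes on the side of $W$ and one on the other side.

An end made of $n$ half-planes is a punctured neighborhood of a pole of order
$n+2$. Indeed, it is isomorphic to the end at $\infty$ of
$(z^{n/2-1}+i\tau/z)^2dz^2$ for some real $\tau$, with $\tau=0$ if $n$ is odd
(see \cite[\S\S3--4]{G}; for $n=1$ the isomorphism is given by squaring).
Filling in the punctures, we get a quadratic differential on $\mathbb P^1$.
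It has either one pole, of order $8$, which we place at $\infty$, or two
poles, of orders $4$ and $3$, which we place at $0$ and $\infty$.

An affine change of $x$ now brings it to the form \eqref{eq:family}. By
\eqref{eq:contour} its constant is $\pm c$. The sign can be reversed by
$x\mapsto-x$ in case (a) and by $(t,c,K)\mapsto(-t,-c,-K)$ in case (b).

(ii) Repeat the gluing with edges of lengths $s$ and $\pi|c|-s$, where
$0<s<\pi|c|$. The periods keep their signs, so $c$ does not change. Take the
affine coordinate $y$ in which $(a_1,a_2)$ becomes $(1,-1)$ in case (a), and
$y=x/a_1$ in case (b). Let $y=w(s)$ be the double zero. Comparing
\eqref{eq:family} with \eqref{eq:Q0M}, we find that the differential is,
respectively,
\begin{align*}
&4c^2\frac{(y-w)^2}{w^2}(y^2-1)\,dy^2,&&\text{with }
\lambda_0^3=\frac{cw^2}4,\quad t=-2\lambda_0^2-\frac c{\lambda_0},\\
&c^2\frac{(y-w)^2}{(w+2)^2}\,\frac{1-y}{y^4}\,dy^2,&&\text{with }
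\lambda_0=\frac{c^2w}{(w+2)^2},\quad t=\frac{2c^3w}{(w+2)^3}.
\end{align*}
Stretch horizontally the half-strips above the two edges. This maps the
surface for $s$ quasiconformally onto the surface for $s'$, with dilatation
tending to $1$ as $s'\to s$. These maps fix three points, so they tend
uniformly to the identity \cite[Chapter II, \S5]{LV}. Hence $w(s)$ and the
edges vary continuously, and we obtain a path $(t(s),\lambda_0(s))$ through
the point found in (i). Along it $I_1=\pm s$.

If $w$ stays away from $1$, the displayed formulas bound from below the
length of every path from $1$ to $w$ in the metric of the differential. So
$w(s)\to1$ as $s\to0$. In the limit $Q_{M,0}$ has a triple zero, which means
that $t(s)$ tends to a simple $P$-turning point $r_1$. The same holds at the
other end of the path. Lemma \ref{lem:period} now gives (ii).
\end{proof}

\section{WKB theoretic transformation to $(P_{\II})$ and $(P_{\III})$}
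\label{sec:main}

A tilde marks the objects belonging to $(P_J)$, and a dot denotes $d/d\tti$.
The ring $\cR$ is the one attached to the given 2-parameter solution
$(\tl,\tn)=(\tl_J,\tn_J)(\tti,\eta;\tal,\tbe)$ near $\tti_*$.

\subsection{Assumptions and statement}

Cases (a) and (b) below are Assumptions 4.1 and 5.1 of \cite{I}.

\begin{ass}\label{ass}\leavevmode
\begin{enumerate}[(1)]
\item $J$ is in Table \ref{table}, with $J\ne\III$ in case (a) and $J\ne\II$
in case (b).
\item The point $\tti_*$ lies on a $P$-Stokes segment $\tGa$ directed from
$\tr_1$ to $\tr_2$. These are simple $P$-turning points, different in case (a)
and equal in case (b). Let $\tGa_1$, $\tGa_2$ be the two parts of $\tGa$,
with $\tGa_k$ directed from $\tr_k$ to $\tti_*$.
\item $\tilde\phi_J=\int_{\tr_1}^{\tti}\sqrt{\tilde F_J^{(1)}}\,d\tti$, the
integral being taken along $\tGa_1$.
\item At $\tti_*$ the differential $\tQ_{J,0}\,d\tx^2$ has a configuration
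$\tG=\tg_1\cup\tg_2$ of type (a), respectively (b). Here $\tg_k$ is the Stokes
segment along which $\ta_k$ merges with $\tl_0$ as $\tti$ tends to $\tr_k$
along $\tGa_k$.
\item The domain $\tW$ contains no turning point (which is automatic in case
(a)), and all poles of $\tQ_{J,0}\,d\tx^2$ in $\tW$ have even order.
\end{enumerate}
\end{ass}

The constant in $(H_M)$ is defined by
\begin{equation}\label{eq:c}
c=\frac1{2\pi i}\int_{\tGa}\sqrt{\tilde F_J^{(1)}}\,d\tti .
\end{equation}

\begin{thm}[{\cite[Theorems 4.2 and 5.2]{I}}]\label{thm:main}
Under Assumption \ref{ass}, for every 2-parameter solution $(\tl,\tn)$ of
$(H_J)$ there exist
\begin{itemize}
\item a domain $\tU\supset\tG$, annular in case {\rm(b)}, and a neighborhood
$\tV$ of $\tti_*$,
\item series $x=\sum_{j\ge0}\eta^{-j/2}x_{j/2}(\tx,\tti,\eta)$ and
$t=\sum_{j\ge0}\eta^{-j/2}t_{j/2}(\tti,\eta)$ with coefficients holomorphic
and single-valued on $\tU\times\tV$ and $\tV$, respectively,
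\item a 2-parameter solution $(\lambda_M,\nu_M)(t,\eta;\alpha,\beta)$ of
$(H_M)$, with $c$ given by \eqref{eq:c} and with
$\phi_M=\int_{r_1}^t\sqrt{F_M^{(1)}}\,dt$ for a simple $P$-turning point
$r_1$,
\end{itemize}
with the following properties.
\begin{enumerate}[\upshape(i)]
\item $t_0$ is free from $\eta$, and $\tilde\phi_J(\tti)=\phi_M(t_0(\tti))$.
\item $dt_0/d\tti$ has no zero on $\tV$.
\item $x_0$ is free from $\eta$, and it maps $\tl_0(\tti)$ to
$\lambda_0(t_0(\tti))$ and $\ta_k(\tti)$ to $a_k(t_0(\tti))$.
\item $\p x_0/\p\tx$ has no zero on $\tU\times\tV$.
\item $x_{1/2}=0$ and $t_{1/2}=0$.
\item For $j\ge2$, $x_{j/2}$ and $t_{j/2}$ depend on $\eta$ only through
$e^{\ell\tilde\Phi_J}$ with $\ell=j-2-2m$, $0\le m\le j-2$.
\item With the two 2-parameter solutions substituted into the potentials,
\begin{gather*}
x(\tl,\tti,\eta)=\lambda_M(t(\tti,\eta),\eta;\alpha,\beta),\\
\tQ_J(\tx,\tti,\eta)=\Bigl(\frac{\p x}{\p\tx}\Bigr)^2
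Q_M\bigl(x(\tx,\tti,\eta),t(\tti,\eta),\eta\bigr)-\frac12\eta^{-2}\{x;\tx\}.
\end{gather*}
\end{enumerate}
\end{thm}

In the language of \S\ref{sec:series}, (v) and (vi) together say that $x$ and
$t$ are power series in $\xi_\pm$ with $x\equiv x_0$ and $t\equiv t_0$ modulo
$\hbar$.

\subsection{The top term of the transformation}\label{sec:top}

By Lemma \ref{lem:period} and Assumption \ref{ass}\,(4), we have
$2\tilde I_k(\tti_*)=\int_{\tGa_k}\sqrt{\tilde F_J^{(1)}}\,d\tti$. These two
real numbers have opposite signs, and their difference is $2\pi ic$. Take
$t_*$, $f$ and $r_1$ from Proposition \ref{prop:model}, and choose the sign of
$\sqrt{Q_{M,0}}$ so that $I_k(t_*)=\tilde I_k(\tti_*)$. Then
$\phi_M(t_*)=\tilde\phi_J(\tti_*)$, and $t_0=\phi_M^{-1}\circ\tilde\phi_J$
satisfies (i) and (ii). By Lemma \ref{lem:period} again,
\begin{equation}\label{eq:periods}
I_k(t_0(\tti))=\tilde I_k(\tti)\qquad(k=1,2).
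\end{equation}

Near each point of $\tG\times\{\tti_*\}$ we solve
\[
\int_{\lambda_0(t_0)}^{x_0}\sqrt{Q_{M,0}(x,t_0)}\,dx
=\int_{\tl_0}^{\tx}\sqrt{\tQ_{J,0}(\tx,\tti)}\,d\tx,\qquad
x_0(\cdot,\tti_*)=f,
\]
by the implicit function theorem. At an ordinary point the two sides are local
coordinates. At $\tl_0$ their square roots are local coordinates. At $\ta_k$,
\eqref{eq:periods} allows us to replace the lower limits by $a_k$ and $\ta_k$,
and then the powers $2/3$ of the two sides are local coordinates. In case (b)
this last equation is the same for $k=1$ and $k=2$.

By uniqueness the local solutions patch to a single function $x_0$. Choose a
thin disc or annulus $\tU$ around $\tG$, and a small disc $\tV$, so that
$x_0(\cdot,\tti)$ is injective on $\tU$ for $\tti\in\tV$. This gives (iii)
and (iv).

\subsection{The higher order terms}

Put $Q_0=Q_{M,0}(\cdot,t_0(\tti))$ and $U=x_0(\tU,\tti)$. The arcs $\gamma_k$
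are deformed with their end points as $\tti$ varies. Let
\[
Lv=2Q_0v'+Q_0'v=2\sqrt{Q_0}\,\bigl(\sqrt{Q_0}\,v\bigr)' .
\]

\begin{lem}\label{lem:key}
Every $h\in\mathcal O(U)$ can be written in exactly one way as
\[
h=Lv+p/g^4,\qquad v\in\mathcal O(U),\quad p\in\mathbb C[x],\quad\deg p\le2 .
\]
If $h$ is holomorphic in $\tti$, then so are $v$ and $p$.
\end{lem}

\begin{proof}
The operator $L$ is injective, since $1/\sqrt{Q_0}$ is not holomorphic on $U$.
We claim that its image is defined by the three conditions
\begin{equation}\label{eq:obstr}
h(\lambda_0)=0,\qquad\int_{\gamma_1}\frac{h\,dx}{\sqrt{Q_0}}=0,\qquad
\int_{\gamma_2}\frac{h\,dx}{\sqrt{Q_0}}=0 .
\end{equation}
They are clearly necessary. If they hold, put
\[
v=\frac1{2\sqrt{Q_0}}\int_{\lambda_0}^x\frac{h\,dx}{\sqrt{Q_0}} .
\]
The first condition makes $v$ holomorphic at $\lambda_0$. The others allow us
to replace the lower limit by $a_k$ along $\gamma_k$. So $v$ is holomorphic at
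$a_k$, and in case (b) we reach the same germ along both arcs. Thus $v$ is
single-valued near $G$. It extends to $U$, because $U$ retracts onto $G$ and
the equation $Lv=h$ has no singular point in $U\setminus G$.

The functions $p/g^4$ form a space of dimension three. So it remains to show
that $h=p/g^4$ satisfies \eqref{eq:obstr} only if $p=0$. If $p(\lambda_0)=0$,
then by \eqref{eq:Q0M}
\[
\frac{h\,dx}{\sqrt{Q_0}}=\frac{p}{x-\lambda_0}\,\frac{dx}{g^2\sqrt\rho}
=k_1\,d\Bigl(\frac{\sqrt\rho}{g}\Bigr)+k_2\,\frac{dx}{g\sqrt\rho}
\]
with constants $k_1,k_2$, because $\frac12\rho'g-\rho g'$ and $g$ form a basis
of the polynomials of degree at most $1$. The form $dx/(g\sqrt\rho)$ has a
simple pole at $b_M$, so \eqref{eq:contour} and \eqref{eq:obstr} give $k_2=0$.
The integral over $\gamma_1$ is then $k_1\sqrt{\rho(\lambda_0)}/g(\lambda_0)$,
so $k_1=0$.

The last assertion follows from Cramer's rule for $p$ and the formula for $v$.
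\end{proof}

We look for a regular series $x$ with top term $x_0$, and for a potential
\[
Q=\cP+\hbar\Pi,\qquad \cP=Q_0+p/g^4,\qquad \Pi=\Pi_M(\cdot\,;\lambda,\nu).
\]
Here $p\in\cR[x]$ has degree at most $2$ in $x$ and top term $0$. The series
$\lambda$ and $\nu$ are defined in terms of $x$ by
\begin{equation}\label{eq:lambda-nu}
\lambda=x(\tl),\qquad
\nu=\frac{\tn}{x'(\tl)}+\frac{3\hbar\,x''(\tl)}{4x'(\tl)^2}.
\end{equation}

\begin{prop}\label{prop:rec}
There is exactly one such pair $(x,p)$ with $x^*Q=\tQ_J$. It satisfies
$x\equiv x_0$ and $p\equiv0$ modulo $\hbar$.
\end{prop}

\begin{proof}
The equation to be solved is
\begin{equation}\label{eq:rec}
x'^2\cP(x)=\tilde\cP_J+\hbar\bigl(\tilde\Pi_J-x'^2\Pi(x)\bigr)
+\frac{\hbar^2}2\{x;\tx\}.
\end{equation}
Since $x_0$ is injective, $(x-\lambda)/(\tx-\tl)$ is an invertible regular
series. So the only pole of $x'^2\Pi(x)$ is at $\tl$, and its polar part is
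\[
\frac{3\hbar}{4(\tx-\tl)^2}
+\Bigl(\frac{3\hbar\,x''(\tl)}{4x'(\tl)}-\nu x'(\tl)\Bigr)\frac1{\tx-\tl}.
\]
By \eqref{eq:lambda-nu} this is also the polar part of $\tilde\Pi_J$. Hence
the right-hand side of \eqref{eq:rec} is regular for \emph{every} $x$. It is
congruent to $\tQ_{J,0}$ modulo $\hbar$ by Lemma \ref{lem:energy}, and its
part of degree $j$ involves only the $[x]_i$ with $i\le j-2$.

In degree $0$, equation \eqref{eq:rec} holds by \S\ref{sec:top}. For $j\ge1$
write $[x]_j=v\circ x_0$. The part of degree $j$ of \eqref{eq:rec}, divided by
$x_0'^2$, has the form
\[
Lv+[p]_j/g^4=h,
\]
where $h$ is regular and is determined by the terms of lower degree. Apply
Lemma \ref{lem:key} to the coefficient of each monomial in $\xi_\pm$. This
determines $[x]_j$ and $[p]_j$. If the terms of degree $1,\dots,j-1$ are
divisible by $\hbar$, then so is $h$, and hence so are $[x]_j$ and $[p]_j$.
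\end{proof}

By \eqref{eq:family}, $\cP$ is the model potential for a unique triple
$(t,\hat c,K)\in\cR^3$ with $t\equiv t_0$ and $\hat c\equiv c$ modulo $\hbar$.
We have now constructed $x$ and $t$ and proved (i)--(vi).

\begin{lem}
$\hat c=c$.
\end{lem}

\begin{proof}
Let $\tilde\sigma$ and $\sigma$ be the solutions of \eqref{eq:sigma} for
$\tQ_J$ and $Q$, so that $\tilde\sigma=x'\sigma(x)$. Take a Jordan curve
$\Lambda$ in $\tU\cap\tW$ which follows the boundary of $\tW$, and let $\tti$
be close to $\tti_*$. By Assumption \ref{ass}\,(5), $\tilde\sigma$ is
single-valued on $\Lambda$. By Taylor's formula, $x'\sigma(x)-x_0'\sigma(x_0)$
is the derivative of a single-valued series. Therefore
\[
\oint_\Lambda\tilde\sigma\,d\tx=\oint_{x_0(\Lambda)}\sigma\,dx .
\]
The right-hand side is $\pm2\pi i\hat c/e$, by the first part of Lemma
\ref{lem:res}. One root of $\tilde R_J$ is $\ta_1$. The other is a turning
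point or a pole of odd order, so it does not lie in $\tW$. By the second part
of Lemma \ref{lem:res}, the left-hand side is
$\oint_\Lambda\sqrt{\tQ_{J,0}}\,d\tx$. Hence $\hat c$ equals its top term.
\end{proof}

\subsection{The transformed Hamiltonian system}

\begin{prop}\label{prop:ham}
We have $K=K_M(t,\lambda,\nu)$, and
\begin{gather}
\hbar\dot\lambda=\dot t\,\frac{\p K_M}{\p\nu}(t,\lambda,\nu),\qquad
\hbar\dot\nu=-\dot t\,\frac{\p K_M}{\p\lambda}(t,\lambda,\nu),\label{eq:ham}\\
\dot t=x'(\tl)^2\,C_M(\lambda,t)/C_J(\tl,\tti).\label{eq:tdot}
\end{gather}
\end{prop}

\begin{proof}
Differentiate $x^*Q=\tQ_J$ in $\tti$. By \eqref{eq:lax} and \eqref{eq:cov},
\[
\dot Q=\cL_QB,\qquad\text{where}\quad B(x)=\tilde A_Jx'-\dot x .
\]
The series $\dot x$ is regular because $x\equiv x_0\pmod\hbar$. So $B$ is
regular on $U$ except for a simple pole at $\lambda$. Its residue
$B_{-1}=x'(\tl)^2/(2C_J(\tl,\tti))$ is invertible.

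Put $y=x-\lambda$, and expand
\[
Q=\frac{3\hbar^2}{4y^2}-\frac{\hbar\nu}y+h_0+h_1y+\cdots .
\]
Suppose that a derivation $\delta$ in the parameters of $Q$ satisfies
$\delta Q=\cL_Qv$, where $v=\sum_{n\ge-1}v_ny^n$. Comparing the coefficients
of $y^{-3}$, $y^{-2}$ and $y^{-1}$, we get
\begin{equation}\label{eq:polar}
\begin{gathered}
\hbar(\delta\lambda+v_0)=2\nu v_{-1},\qquad
\hbar\nu(\delta\lambda+v_0)=2h_0v_{-1},\\
\hbar\,\delta\nu=h_1v_{-1}+\hbar\nu v_1-\tfrac32\hbar^2v_2 .
\end{gathered}
\end{equation}

First take $\delta=d/d\tti$ and $v=B$. The first two equations give
$h_0=\nu^2$. Since
$h_0=Y_M(\lambda,t)+2C_M(\lambda,t)K+\hbar\nu g'(\lambda)/g(\lambda)$, this
means that $K=K_M(t,\lambda,\nu)$. Thus $Q$ is $Q_M$ evaluated at
$(t,\lambda,\nu)$.

Next put $\mu=2C_M(\lambda,t)B_{-1}$, and take
\[
\delta=\dot t\,\p_t+\dot\lambda\,\p_\lambda+\dot\nu\,\p_\nu-\mu\cX_M,\qquad
v=B-\mu A_M .
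\]
Then $v$ is regular, and $\delta Q=\cL_Qv$ by \eqref{eq:lax} for $M$. We have
$\delta t=\dot t-\mu\in\cR$, and \eqref{eq:polar} gives
\begin{equation}\label{eq:delta}
\delta\lambda=-v_0,\qquad\delta\nu=\nu v_1-\tfrac32\hbar v_2 .
\end{equation}
By \eqref{eq:family}, $\delta\cP_M=\hat p/g^4$ for some $\hat p\in\cR[x]$ of
degree at most $2$ in $x$. Thus
\[
\cL_Qv-\hat p/g^4
=\hbar\bigl(\delta\lambda\,\p_\lambda\Pi+\delta\nu\,\p_\nu\Pi\bigr).
\]
Suppose that $(v,\hat p)\ne0$, and let $j$ be the lowest degree in $\xi_\pm$
that occurs in it. By \eqref{eq:delta} the right-hand side has no terms of
degree below $j+2$. So $L[v]_j-[\hat p]_j/g^4=0$, which contradicts the
uniqueness in Lemma \ref{lem:key}.

Hence $v=0$ and $\hat p=0$. Now $\delta\lambda=\delta\nu=0$ by
\eqref{eq:delta}, and $\delta t=0$ by \eqref{eq:family}. These three equations
are \eqref{eq:ham} and \eqref{eq:tdot}.
\end{proof}

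\subsection{The transformation of 2-parameter solutions}

It remains to recognize $(\lambda,\nu)$ as a 2-parameter solution of $(H_M)$
evaluated at $t(\tti,\eta)$. The series $t$ is fixed from now on. We write
$C=C_M(\lambda_0(t_0),t_0)$ and $F=F_M^{(1)}(t_0)$. By (i) we have
$\dot t_0\sqrt F=\sqrt{\tilde F_J^{(1)}}$.

\begin{lem}\label{lem:unique}
A solution $(\lambda,\nu)\in\cR^2$ of \eqref{eq:ham} with top term
$(\lambda_0(t_0),0)$ is determined by the values at $\tti_*$ of the
coefficients of $\hbar^n\xi_\pm$ $(n\ge0)$ in $\lambda$.
\end{lem}

\begin{proof}
The difference $\Delta$ of two solutions satisfies a linear system
$\hbar\dot\Delta=H\Delta$ over $\cR$, where
\[
[H]_0=\dot t_0\begin{pmatrix}0&1/C\\ CF&0\end{pmatrix}.
\]
Let $\mathbf e_\pm=(1,\pm C\sqrt F)^{\mathsf T}$. The operator
$T=\dot t_0\sqrt F\,N-[H]_0$ multiplies $\xi_+^i\xi_-^k\mathbf e_\pm$ by
$(i-k\mp1)\dot t_0\sqrt F$. In particular it is invertible in even degrees.

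Suppose that $\Delta\ne0$ has lowest degree $j$. By \eqref{eq:D},
\begin{gather*}
T[\Delta]_j=0,\qquad T[\Delta]_{j+1}=[H]_1[\Delta]_j,\\
T[\Delta]_{j+2}
+\hbar\bigl(\p+\tal_0\tbe_0(\p\log\tilde\theta_J)N\bigr)[\Delta]_j
=[H]_1[\Delta]_{j+1}+[H]_2[\Delta]_j .
\end{gather*}
The first equation gives $j=2n+1$ and
$[\Delta]_j=\hbar^n(u_+\xi_+\mathbf e_++u_-\xi_-\mathbf e_-)$. The second
expresses $[\Delta]_{j+1}$ linearly in $u_\pm$. The components of the third
along $\hbar^{n+1}\xi_\pm\mathbf e_\pm$ then express $\dot u_\pm$ as linear
combinations of $u_+$ and $u_-$ with holomorphic coefficients. Since
$(u_+,u_-)$ is not identically zero, it does not vanish at $\tti_*$.
\end{proof}

Consider a 2-parameter solution of $(H_M)$ with
$\alpha_0\beta_0=\tal_0\tbe_0$. By (i), and because $t\equiv t_0\pmod\hbar$,
the series
\[
\chi=\Phi_M(t)-\tilde\Phi_J
=\eta\bigl(\phi_M(t)-\phi_M(t_0)\bigr)
+\tal_0\tbe_0\log\bigl(\theta_M(t)/\tilde\theta_J\bigr)
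\]
lies in $\cR$. It is the same for all such $(\alpha,\beta)$. The substitution
$t=t(\tti,\eta)$ sends $\eta^{-1/2}e^{\pm\Phi_M}$ to $e^{\pm\chi}\xi_\pm$. So
it turns $(\lambda_M,\nu_M)$ into a solution of \eqref{eq:ham} in $\cR^2$ with
top term $(\lambda_0(t_0),0)$. We choose $(\alpha,\beta)$ so that this
solution has the same data in Lemma \ref{lem:unique} as $(\lambda,\nu)$.

The top term of \eqref{eq:tdot} gives
$C_J(\tl_0,\tti)\sqrt{\tilde F_J^{(1)}}=x_0'(\tl_0)^2\,C\sqrt F$. Hence, by
(S1) and with a suitable branch of the square root,
\[
[\lambda]_1=x_0'(\tl_0)\,[\tl]_1
=(\tal_0\xi_++\tbe_0\xi_-)\bigl(C\sqrt F\bigr)^{-1/2}.
\]
Let $\chi_*=[\chi]_0(\tti_*)$, and put $\alpha_0=e^{-\chi_*}\tal_0$ and
$\beta_0=e^{\chi_*}\tbe_0$. Then $\alpha_0\beta_0=\tal_0\tbe_0$, as required,
and the coefficients of $\xi_\pm$ in $\lambda$ and in $\lambda_M(t)$ agree at
$\tti_*$.

For $n\ge1$, the coefficient of $\hbar^n\xi_\pm$ in $\lambda_M(t)$ at $\tti_*$
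is $e^{\pm\chi_*}$ times the corresponding coefficient of $\lambda_M$ at
$t_*$, plus a contribution from the terms of $\lambda_M$ of lower degree. By
(S2) we can choose $(\alpha_n,\beta_n)$ successively so that these
coefficients also agree with those of $\lambda$. Lemma \ref{lem:unique} now
gives
\[
(\lambda,\nu)=(\lambda_M,\nu_M)\bigl(t(\tti,\eta),\eta;\alpha,\beta\bigr).
\]
Together with $\lambda=x(\tl)$ and Propositions \ref{prop:rec} and
\ref{prop:ham}, this is (vii). The proof of Theorem \ref{thm:main} is
complete.\qed

\begin{rem}
We never divided by $\tal_0$ or $\tbe_0$, so the theorem also holds when
$\tal_0\tbe_0=0$. Moreover, $x$ and $t$ are uniquely determined by their top
terms. Indeed, the polar parts in (vii) force \eqref{eq:lambda-nu}, so the
uniqueness in Proposition \ref{prop:rec} applies.
\end{rem}

\end{document}
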